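\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{corr}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{rem}{Remark}
\newtheorem{df}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\Ot}{\widetilde{O}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}

\title{Spectrally Stable Soliton Crystals for the\\ Focusing Nonlinear Schr\"odinger Equation}
\author{Claude}
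\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the focusing nonlinear Schr\"odinger equation in the plane, with no external potential, can have doubly periodic standing waves that are spectrally stable to all square integrable perturbations. These waves are hexagonal lattices of widely spaced ground states in which neighbors differ in phase by $2\pi/3$.

For the nonlinearity $|u|^{p-1}u$ such a lattice is stable if $1<p<p_-$ or $p_+<p<3$, where $p_-=(63-16\sqrt3)/33$ and $p_+=(103+24\sqrt2)/49$. It is unstable for every other $p\neq p_\pm$. In particular the cubic lattice is unstable, but an arbitrarily weak saturation of the cubic term stabilizes it. For subcritical powers, dilute planar lattices of any other shape are unstable whatever the phase shifts.

These results follow from a stability criterion that holds in every dimension $d\geq2$ and involves an explicit $(d+1)\times(d+1)$ matrix. The criterion also gives stable crystals in dimension four.
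\end{abstract}

\tableofcontents

\section{Introduction and Preliminaries}

We are concerned with standing waves $u=e^{i\Omega t}U(x)$ of the equation
\begin{equation}\label{nls}
iu_t+\Delta u+g(|u|^2)u=0,\qquad x\in\R^d,\quad d\geq2,
\end{equation}
whose modulus is periodic in all $d$ directions. The nonlinearity is focusing. The main examples are the power law $g(s)=s^{(p-1)/2}$ and the saturable law $g(s)=s/(1+s)$ of nonlinear optics. A focusing medium breaks a uniform wave into filaments, and a stripe into spots. We ask whether it can support a periodic pattern that is spectrally stable on the whole space, against perturbations of every wavelength and direction.

We show that it can. The patterns are \emph{dilute crystals}: a ground state sits at each site of a lattice with large spacing, and the phase depends linearly on the site. The nonlinearity enters the answer through a single number,
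\[
\gamma=2\,\frac{d\log N}{d\log\Omega},
\]
where $N(\Omega)$ is the mass of the ground state of frequency $\Omega$. For the power law, $\gamma=\frac4{p-1}-d$.

Our first result is a criterion in any dimension (Theorem \ref{criterion}). To each Bloch wave vector $k$ we attach an explicit symmetric matrix $\bD(k)$, which couples the displacements of the solitons to their phases. Let $\bG=\diag(1,\dots,1,-\gamma)$. If $\bG^{-1}\bD(k)$ has an eigenvalue outside $[0,\infty)$, the crystal is unstable. If all the eigenvalues are positive and the one belonging to the phase stays apart from the others, uniformly after division by $|k|^2$, then the \emph{entire} spectrum is stable.

We then apply the criterion in the plane. For $\gamma>0$, the hexagonal crystal with phase shifts $2\pi/3$ is stable when
\begin{equation}\label{thresholds}
\gamma<\gamma_-=4-\tfrac83\sqrt2\approx0.229\qquad\text{or}\qquad\gamma>\gamma_+=28+16\sqrt3\approx55.7,
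\end{equation}
and it is unstable between these values (Theorem \ref{hex}). Stability persists under small changes of the lattice and the phase shifts. All other lattice shapes, and all real crystals, are unstable (Theorem \ref{other}).

Earlier rigorous results on periodic waves of focusing equations on the whole space mostly establish instability. The instability of plane waves goes back to Bespalov and Talanov \cite{BT}, and that of line solitons to Zakharov and Rubenchik \cite{ZR}. Periodic waves on the line were studied by Rowlands \cite{Row}, Gallay and H\u ar\u agu\c s \cite{GH}, Deconinck and Segal \cite{DS}, and Leisman, Bronski, Johnson and Marangell \cite{LBJM}. The closest rigorous work in higher dimensions is that of Audiard and Rodrigues \cite{AR}. They treat waves periodic in one direction and prove, under nondegeneracy conditions, that these are unstable for $d\geq2$ at both small amplitude and large period.

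In optics, Kartashov and coauthors found numerically that saturation stabilizes sign-changing waves on the line \cite{KEZVT} and makes square arrays in the plane long-lived \cite{KVT}. Desyatnikov et al.\ \cite{Des} computed and observed self-trapped lattices, including vortex lattices, in photorefractive crystals. We know of no earlier proof that \eqref{nls} has a spectrally stable periodic solution for a focusing nonlinearity and $d\geq2$.

Several ingredients are borrowed. Treating distant solitons as particles on a lattice is a classical formal device, due to Gorshkov and Ostrovsky \cite{GO}; for Schr\"odinger solitons on the line it gives the complex Toda chain of Gerdjikov et al.\ \cite{GKUE}. Rigorous spectral results for long waves on the line are due to Gardner \cite{Gard}, Sandstede and Scheel \cite{SS}, and Parker and Sandstede \cite{PS}. Our existence proof is a simple symmetric case of the multi-bump constructions in \cite{Mal,AMPW}. Near $k=0$ we base the reduction on the exact kernel generated by the symmetries, as in rigorous modulation theory; see Bronski and Johnson \cite{BJ} and \cite{LBJM}. The passage from small eigenvalues to the whole spectrum is a Krein signature count \cite{KKS,HK}, in the graphical form of Koll\'ar and Miller \cite{KM}. The main analytic step here is an expansion that is uniform in two limits at once: large spacing, and $k\to0$, where the relevant eigenvalues merge into Jordan blocks.

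Section 2 contains the Bloch decomposition and the eigenvalue count. Section 3 derives the expansion and the criterion, and Section 4 gives the applications. The existence proof and two technical lemmas are in the appendices. All stability statements concern the spectrum of the linearization; we prove nothing about nonlinear stability.

\subsection{Preliminaries}

After rescaling $x$, $t$ and $g$ we may take $\Omega=1$. We identify the values of $u$ with $\R^2$, write $J$ for rotation by $\pi/2$, and set $F(z)=g(|z|^2)z$. The profile equation is
\begin{equation}\label{profile}
-\Delta U+U=F(U).
\end{equation}
We make two assumptions.
\begin{itemize}
\item[(H1)] The real function $g$ is $C^2$ on $(0,\infty)$. For some $\alpha\in(0,1]$, $|g|+s|g'|+s^2|g''|\leq Cs^{\alpha/2}$ on bounded intervals.
\item[(H2)] Equation \eqref{profile} has a positive radial solution $Q\in H^1\cap L^\infty$ with $g(Q^2)>0$. The operator $\cL_+=-\Delta+1-g(Q^2)-2g'(Q^2)Q^2$ has exactly one negative eigenvalue, and its kernel is spanned by $\partial_1Q,\dots,\partial_dQ$.
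\end{itemize}
Both hold for the power law when $p>1$ and $(d-2)p<d+2$, with $\alpha=\min(p-1,1)$ \cite{W,Kw,CGNT}. By (H1), on bounded sets $|F'(z)|\leq C|z|^\alpha$ and $|F''(z)|\leq C|z|^{\alpha-1}$. Considering $|z'|\leq|z|/2$ and $|z'|>|z|/2$ separately gives
\begin{equation}\label{Fest}
|F'(z+z')-F'(z)|\leq C|z'|^\alpha,\qquad |z|\,|F'(z+z')-F'(z)|\leq C|z|^\alpha|z'|.
\end{equation}

We regard $Q$ as the vector $(Q,0)$. The operator $\cL_-=-\Delta+1-g(Q^2)$ is nonnegative, with kernel spanned by $Q$. Hence $\cL_Q=-\Delta+1-F'(Q)=\diag(\cL_+,\cL_-)$ has one negative eigenvalue, with normalized eigenfunction $\psi_-$. Its kernel is spanned by
\[
\psi_j=\partial_jQ\quad(1\leq j\leq d),\qquad\psi_{d+1}=JQ.
\]
Inverses of these operators are taken on the orthogonal complements of their kernels. We define
\[
N=\|Q\|_{L^2}^2,\qquad\gamma=-\frac4N\ip{\cL_+^{-1}Q}{Q}.
\]
This agrees with the earlier formula, because $\cL_+\partial_\Omega Q=-Q$.

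Call $f$ \emph{localized} if $|f(x)|\leq C(1+|x|)^Ce^{-|x|}$. The functions $\psi_j$ and $\psi_-$ are localized. If $f$ is localized and orthogonal to $\ker\cL_Q$, then $y=\cL_Q^{-1}f$ is localized as well. To see this, iterate $y=(1-\Delta)^{-1}(f+F'(Q)y)$, using $F'(Q)=O(e^{-\alpha|x|})$.

The radial equation gives $Q\sim c|x|^{-(d-1)/2}e^{-|x|}$ and $Q'/Q\to-1$. Two solitons interact through the radial function
\[
W(y)=\int g(Q(x)^2)\,Q(x)\,Q(x-y)\,dx.
\]
Since $g(Q^2)Q$ is positive and $O(e^{-(1+\alpha)|x|})$, dominated convergence shows that, as $|y|\to\infty$,
\begin{equation}\label{Wasym}
W\sim c'|y|^{-(d-1)/2}e^{-|y|},\qquad\frac{\nabla W}{W}=-\hat y+o(1),\qquad\frac{\nabla^2W}{W}=\hat y\hat y^T+o(1),
\end{equation}
where $c'>0$ and $\hat y=y/|y|$.

Fix a lattice $\Lambda\subset\R^d$ whose shortest nonzero vectors have length one, and let $S$ be the set of these vectors. Put $\Lambda^*=\{k:k\cdot n\in2\pi\Z\text{ for all }n\in\Lambda\}$. A crystal has three parameters: a spacing $L\gg1$, a real matrix $B$ with $|B|\leq1$, and a twist $q\in\R^d/\Lambda^*$. For $n\in\Lambda$ let
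\[
x_n=(L+B)n,\qquad\theta_n=q\cdot n,\qquad T_nf(x)=e^{\theta_nJ}f(x-x_n).
\]
Let $\cR f(x)=\diag(1,-1)f(-x)$. Then
\[
T_nT_m=T_{n+m},\qquad\cR T_n=T_{-n}\cR,\qquad\cR J=-J\cR,\qquad\cR\psi_j=-\psi_j.
\]

Constants and $o(1)$ terms are always uniform in $B$, $q$ and the Bloch vector $k$. We write $X\lesssim Y$, or $X=\Ot(Y)$, when $|X|\leq CL^CY$. The two small scales are
\[
\varepsilon=W(L),\qquad\delta=e^{-(1+\alpha)L/2}.
\]
Note that $e^{-L}\leq\delta\lesssim e^{-\alpha L/2}\sqrt\varepsilon$.

\begin{prop}\label{existence}
Let $U_0=\sum_nT_nQ$. For large $L$, equation \eqref{profile} has a unique solution $U=U_0+r$ with $T_nr=r$ for all $n$, $\cR r=r$, and $\|r\|_\infty\leq e^{-L/4}$. It satisfies $\|r\|_{C^1}\lesssim\delta$.
\end{prop}

The proof is in Appendix \ref{appexist}. We call $U$ the \emph{crystal} with parameters $(L,B,q)$. Its modulus is periodic, and $U$ itself is periodic when the $\theta_n$ are rational multiples of $\pi$.

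Linearizing \eqref{nls} about $e^{it}U$ gives $v_t=-J\cL v$, where $\cL=-\Delta+1-F'(U)$. From now on $v$ takes values in $\C^2$, and $i$ is the imaginary unit of this complexification. The matrix $\sigma=-iJ$ is Hermitian with $\sigma^2=1$, and the linearized equation reads $v_t=-i\sigma\cL v$.

\begin{df}
The crystal is \emph{spectrally stable} if the operator $\sigma\cL$ on $L^2(\R^d;\C^2)$, with domain $H^2$, has real spectrum. Otherwise it is \emph{unstable}.
\end{df}

The adjoint of $\sigma\cL$ is $\sigma(\sigma\cL)\sigma$, so the spectrum is symmetric about the real axis. Thus instability means that $-J\cL$ has spectrum in the open right half plane.

\section{Global Structure of $\spec(\sigma\cL)$}

Let $V$ be the Voronoi cell of the origin for the lattice $\{x_n\}$. For $k\in\R^d/\Lambda^*$ let
\[
\cH_k=\{v\in L^2_{\rm loc}(\R^d;\C^2):T_nv=e^{-ik\cdot n}v\text{ for all }n\},
\]
with the inner product of $L^2(V)$. We write $|k|$ for the distance from $k$ to $\Lambda^*$. Both $\cL$ and $\sigma$ commute with the $T_n$. Let $\cL_k$ be the self-adjoint operator induced by $\cL$ on $\cH_k$. We write $\ind$ for the number of negative eigenvalues of a self-adjoint operator.

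\begin{prop}\label{bloch}
Each $\sigma\cL_k$ has compact resolvent, and $\spec(\sigma\cL)=\bigcup_k\spec(\sigma\cL_k)$. The crystal is stable if and only if $\sigma\cL_k$ has real spectrum for every $k\notin\Lambda^*$.
\end{prop}

\begin{proof}
The operator $\sigma\cL_k$ is a bounded perturbation of $\sigma(1-\Delta)$, which is self-adjoint with compact resolvent. Multiplication by $e^{ik\cdot(L+B)^{-1}x}$ identifies $\cH_0$ with $\cH_k$. It turns $\sigma\cL_k$ into a polynomial family in $k$ with fixed domain.

If $\omega$ is in no $\spec(\sigma\cL_k)$, the resolvents are continuous in $k$, hence uniformly bounded. Their direct integral inverts $\sigma\cL-\omega$. Conversely, cutting off a Bloch eigenfunction gives a Weyl sequence. Finally, a non-real eigenvalue at $k=0$ would persist for nearby $k$.
\end{proof}

The next lemma lets us control the whole spectrum of a Bloch operator from a few Morse indices. It is a special case of the count in \cite{KKS,HK,KM}.

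\begin{lem}\label{count}
Suppose that $\cL_k$ is invertible and $\ind\cL_k=2$. Suppose also that there are $0<\omega'<\omega''$ such that, for each choice of sign, $\cL_k\mp\omega'\sigma$ and $\cL_k\mp\omega''\sigma$ are invertible and
\[
\ind(\cL_k\mp\omega''\sigma)<\ind(\cL_k\mp\omega'\sigma).
\]
Then $\sigma\cL_k$ has real spectrum.
\end{lem}

\begin{proof}
For real $\omega$, the eigenvalues of $\cL_k-\omega\sigma$ form analytic branches with analytic normalized eigenvectors $v$ \cite[Theorem VII.3.9]{Kato}. The slope of a branch is $-\ip{\sigma v}{v}$.

Some branch is negative at $\omega'$ and positive at $\omega''$. At its first zero $\omega_+\in(\omega',\omega'')$ the slope is nonnegative. This gives $v_+\neq0$ with $\cL_kv_+=\omega_+\sigma v_+$ and
\[
\ip{\cL_kv_+}{v_+}=\omega_+\ip{\sigma v_+}{v_+}\leq0.
\]
In the same way we obtain $\omega_-<0$ and $v_-$ with $\ip{\cL_kv_-}{v_-}\leq0$.

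If $\cL_kv=\omega\sigma v$ and $\cL_k\tilde v=\tilde\omega\sigma\tilde v$, and $\omega$ is not the complex conjugate of $\tilde\omega$, then $\ip{\cL_kv}{\tilde v}=0$. Hence an eigenvector $v$ for a non-real eigenvalue would satisfy $\ip{\cL_kv}{v}=0$, and $v,v_+,v_-$ would be mutually $\cL_k$-orthogonal. They are independent, because their eigenvalues are distinct. The form of $\cL_k$ would then be nonpositive on a three-dimensional space. This is impossible, since the third eigenvalue of $\cL_k$ is positive.
\end{proof}

\section{Local Analysis of the Bloch Operators}

We now compute these Morse indices for small $\omega$. The relevant eigenvalues of $\cL_k$ have size $\varepsilon|k|^2$, so every error must be small on that scale, even as $k\to0$. We achieve this with trial functions that lie exactly in the kernel at $k=0$.

\subsection{Calculation of the Interaction Matrix}

For a function $f$ on $\R^d$ define
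\[
\cP_kf=\sum_ne^{ik\cdot n}T_nf\in\cH_k,\qquad[f]=\sum_m(1+|m|)^2\|f\|_{L^2(V+x_m)}.
\]
Splitting $\R^d$ into cells gives
\begin{equation}\label{P1}
\|\cP_kf\|\leq[f],\qquad\|\cP_kf-\cP_0f\|_{L^2(V)}\leq|k|\,[f],
\end{equation}
\begin{equation}\label{P2}
\ip{\cP_kf}{\cP_kh}=\sum_ne^{ik\cdot n}\ip{T_nf}{h},\qquad\sum_n(1+|n|)^2|\ip{T_nf}{h}|\leq[f][h].
\end{equation}
If $f$ and $h$ are localized, then $|\ip{T_nf}{h}|\leq C(1+|x_n|)^Ce^{-|x_n|}$. Therefore
\begin{equation}\label{P3}
[f]\lesssim1,\qquad\sum_{n\neq0}(1+|n|)^2|\ip{T_nf}{h}|\lesssim e^{-L},\qquad\ip{\cP_kf}{\cP_kh}=\ip fh+\Ot(\delta).
\end{equation}
The following two lemmas are proved in Appendices \ref{appoverlap} and \ref{appgap}.

\begin{lem}\label{overlap}
(a) If $f$ is localized, then $|(F'(U)-F'(Q))f|\lesssim\delta e^{-|m|}$ on $V+x_m$, for every $m\in\Lambda$. In particular $[(\cL-\cL_Q)f]\lesssim\delta$.

(b) With $M_n=F'(Q)+F'(T_nQ)-F'(U)$,
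\[
\sum_{n\neq0}(1+|n|)^2\int|M_n|\,e^{-|x|-|x-x_n|}\,dx\lesssim e^{-(1+\alpha/2)L}.
\]
\end{lem}

\begin{lem}\label{gap}
Let $\phi_1,\dots,\phi_{d+1}$ lie in the domain of $\cL_k$, with $\|\phi_j-\cP_k\psi_j\|=o(1)$ and $\|\cL\phi_j\|=O(1)$. Let $Y$ be their orthogonal complement, $\Pi$ the orthogonal projection onto $Y$, and $A=\Pi\cL_k\Pi$ on $Y$. For large $L$ the operator $A$ is invertible, $\|A^{-1}\|=O(1)$, and $\ind A=1$. The same holds with $U_0$ in place of $U$.
\end{lem}

Define the $(d+1)\times(d+1)$ matrices
\[
\bH(k)=\sum_{a\in S}(1-\cos k\cdot a)
\begin{pmatrix}-\cos\theta_a\,\nabla^2W(x_a)&-\sin\theta_a\,\nabla W(x_a)\\-\sin\theta_a\,\nabla W(x_a)^T&\cos\theta_a\,W(x_a)\end{pmatrix},
\]
\begin{equation}\label{Ddef}
\bD(k)=\sum_{a\in S}e^{-a\cdot Ba}(1-\cos k\cdot a)
\begin{pmatrix}-\cos\theta_a\,aa^T&\sin\theta_a\,a\\\sin\theta_a\,a^T&\cos\theta_a\end{pmatrix}.
\end{equation}
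For $a\in S$ we have $|x_a|=L+a\cdot Ba+O(1/L)$. So \eqref{Wasym} gives
\begin{equation}\label{HD}
\bH(k)=\varepsilon\big(\bD(k)+o(1)|k|^2\big).
\end{equation}
Fix $c_0\in(0,\alpha/2]$ such that $|n|\geq1+c_0$ for every nonzero $n\in\Lambda\setminus S$.

\begin{prop}\label{trial}
There are functions $w_j\in H^2$ with $[w_j-\psi_j]\lesssim\delta$ such that $\phi_j=\cP_kw_j$ satisfy
\begin{gather*}
\|\cL\phi_j\|\lesssim\delta|k|,\qquad|\ip{\sigma\phi_l}{\phi_j}|\lesssim\delta|k|,\\
\ip{\cL\phi_l}{\phi_j}=\bH(k)_{jl}+\Ot\big(e^{-(1+c_0)L}|k|^2\big).
\end{gather*}
\end{prop}

\begin{proof}
By translation and phase invariance, $\partial_jU$ and $JU$ lie in $\ker\cL\cap\cH_0$. They equal $\cP_0\psi_j+r_j$, where $r_j=\partial_jr$ for $j\leq d$ and $r_{d+1}=Jr$. We have $\|r_j\|_\infty\lesssim\delta$. By Lemma \ref{overlap}(a), $\cL r_j=-\cP_0\cL\psi_j$ is $\Ot(\delta)$ in the uniform norm. Interior elliptic estimates then give $\|r_j\|_{C^1}\lesssim\delta$.

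Choose an even $\chi_0\in C_c^\infty$ with $\sum_n\chi_0(\cdot-n)=1$, and put
\[
\chi(x)=\chi_0((L+B)^{-1}x),\qquad w_j=\psi_j+\chi r_j.
\]
Then $\cP_0w_j=\cP_0\psi_j+r_j$, so
\begin{equation}\label{wprop}
\cP_0\cL w_j=0,\qquad\cR w_j=-w_j,\qquad[\chi r_j]+[\cL(\chi r_j)]+[\cL\psi_j]\lesssim\delta.
\end{equation}
The bound on $\cL\phi_j=\cP_k\cL w_j-\cP_0\cL w_j$ now follows from \eqref{P1}.

Set $b(n)_{jl}=\ip{\sigma T_nw_l}{w_j}$ and $h(n)_{jl}=\ip{\cL T_nw_l}{w_j}$. The unitary map $\cR$ commutes with $\cL$ and anticommutes with $\sigma$. Hence $b$ is odd in $n$ and $h$ is even. Also $\sum_nh(n)=0$ by \eqref{wprop}. By \eqref{P2},
\[
\ip{\sigma\phi_l}{\phi_j}=\sum_{n\neq0}(e^{ik\cdot n}-1)b(n)_{jl},\qquad
\ip{\cL\phi_l}{\phi_j}=-\sum_{n\neq0}(1-\cos k\cdot n)h(n)_{jl}.
\]
By \eqref{P2} and \eqref{P3} we have $\sum_{n\neq0}|n||b(n)|\lesssim\delta$, which proves the second bound.

For $n\neq0$ write
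\[
h(n)_{jl}=\ip{\cL T_n\psi_l}{\psi_j}+\ip{T_n(\chi r_l)}{\cL\psi_j}+\ip{T_n\cL w_l}{\chi r_j}.
\]
Summed with the weight $(1+|n|)^2$, the last two terms are $\Ot(\delta^2)$. For the first term we use $\cL T_n\psi_l=(F'(T_nQ)-F'(U))T_n\psi_l$ and $F'(Q)\psi_j=(1-\Delta)\psi_j$ to get
\[
\ip{\cL T_n\psi_l}{\psi_j}=-\ip{T_n\psi_l}{(1-\Delta)\psi_j}+\ip{M_nT_n\psi_l}{\psi_j}.
\]
Lemma \ref{overlap}(b) controls the term containing $M_n$. Since $(1-\Delta)Q=g(Q^2)Q$, integration by parts shows that $\ip{T_n\psi_l}{(1-\Delta)\psi_j}$ is the $(j,l)$ entry of
\[
\begin{pmatrix}-\cos\theta_n\nabla^2W(x_n)&-\sin\theta_n\nabla W(x_n)\\-\sin\theta_n\nabla W(x_n)^T&\cos\theta_nW(x_n)\end{pmatrix}.
\]
The weighted sum of these matrices over nonzero $n\notin S$ is $\Ot(e^{-(1+c_0)L})$. The last claim follows because $0\leq1-\cos k\cdot n\leq|k|^2|n|^2/2$.
\end{proof}

\subsection{Asymptotic Analysis near $\omega=0$}

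Recall that $\bG=\diag(1,\dots,1,-\gamma)$.

\begin{thm}\label{normalform}
There is $\omega_0>0$ such that, for large $L$ and all $k$, there is a $(d+1)\times(d+1)$ matrix $\bE_k(\omega)$, holomorphic in $|\omega|<\omega_0$, with the following properties.
\begin{enumerate}
\item[(i)] $\omega\in\spec(\sigma\cL_k)$ if and only if $\det\bE_k(\omega)=0$.
\item[(ii)] For real $\omega$, $\bE_k(\omega)$ is Hermitian and $\ind(\cL_k-\omega\sigma)=1+\ind\bE_k(\omega)$.
\item[(iii)] We have
\[
\bE_k(\omega)=\bH(k)-\tfrac N4\omega^2\bG+\Ot\big(e^{-(1+c_0)L}|k|^2+\delta|k||\omega|+\delta|\omega|^2\big)+O(|\omega|^4).
\]
\end{enumerate}
If $\gamma=0$, then in the last diagonal entry the term $O(|\omega|^4)$ can be replaced by $-\mu\omega^4+O(|\omega|^5)$, for a constant $\mu>0$.
\end{thm}

\begin{proof}
Take the $\phi_j$ of Proposition \ref{trial}, and define $\Phi:\C^{d+1}\to\cH_k$ by $\Phi c=\sum c_j\phi_j$. This map is injective by \eqref{P3}. Let $P(\omega)=\cL_k-\omega\sigma$. By Lemma \ref{gap}, for $|\omega|<\omega_0$ the operator $A_\omega=A-\omega\Pi\sigma\Pi$ has a uniformly bounded inverse on $Y$. For real $\omega$ its index is one. Define
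\[
\bE_k(\omega)=\Phi^*P(\omega)\Phi-\big(\Pi P(\bar\omega)\Phi\big)^*A_\omega^{-1}\,\Pi P(\omega)\Phi.
\]
Write $v=\Phi c+y$ with $y\in Y$, and put $y'=y+A_\omega^{-1}\Pi P(\omega)\Phi c$. Then $P(\omega)v=0$ if and only if $y'=0$ and $\bE_k(\omega)c=0$. For real $\omega$,
\[
\ip{P(\omega)v}{v}=\ip{\bE_k(\omega)c}{c}+\ip{A_\omega y'}{y'}.
\]
This proves (i) and (ii).

Let $R=\Pi A^{-1}\Pi$. Proposition \ref{trial} and the Neumann series give
\[
\bE_k(\omega)=\bH(k)-\sum_{m\geq1}\omega^{m+1}\Phi^*\sigma(R\sigma)^m\Phi+\Ot\big(e^{-(1+c_0)L}|k|^2+\delta|k||\omega|\big).
\]
To evaluate the series, let $f$ be localized and orthogonal to $\ker\cL_Q$, and let $y=\cL_Q^{-1}f$. By Lemma \ref{overlap}(a), $\cL\cP_ky=\cP_kf+\Ot(\delta)$. By \eqref{P3}, $\ip{\cP_ky}{\phi_j}=\Ot(\delta)$. Hence $A\Pi\cP_ky=\Pi\cP_kf+\Ot(\delta)$, and so
\begin{equation}\label{Rapprox}
R\,\cP_kf=\cP_k\cL_Q^{-1}f+\Ot(\delta).
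\end{equation}
Each $\sigma\psi_l$ is orthogonal to $\ker\cL_Q$. Since $\cL_-(x_lQ)=-2\partial_lQ$, the functions $y_l=\cL_Q^{-1}\sigma\psi_l$ are
\[
y_l=\tfrac i2(0,x_lQ)\quad(l\leq d),\qquad y_{d+1}=i(\xi,0),\qquad\xi=\cL_+^{-1}Q.
\]
By \eqref{Rapprox} and \eqref{P3}, the $(j,l)$ entries of the coefficients with $m=1$ and $m=2$ are, up to $\Ot(\delta)$,
\[
\ip{y_l}{\sigma\psi_j}=\tfrac N4\bG_{jl},\qquad\ip{\sigma y_l}{y_j}=0.
\]
The second product vanishes because $\sigma$ exchanges the two components, $x_lQ$ is odd, and $\xi$ is even. This proves (iii).

If $\gamma=0$, then $\xi\perp Q$, so \eqref{Rapprox} also applies to $\sigma y_{d+1}=(0,\xi)$. The last diagonal entry for $m=3$ is then $\mu+\Ot(\delta)$, where $\mu=\ip{\cL_-^{-1}\xi}{\xi}>0$.
\end{proof}

For $k\notin\Lambda^*$ put $\omega=2(\varepsilon/N)^{1/2}|k|z$. Then (iii) and \eqref{HD} give
\begin{equation}\label{scaled}
\frac{\bE_k(\omega)}{\varepsilon|k|^2}=\frac{\bD(k)}{|k|^2}-z^2\bG+o(1)\qquad(L\to\infty),
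\end{equation}
uniformly in $k$ and for bounded $z\in\C$.

\begin{df}
Let $\gamma>0$. A real symmetric matrix $\bD$ is \emph{separated} if, in some basis, the quadratic forms $\bG$ and $\bD$ are
\[
\diag(1,\dots,1,-1)\qquad\text{and}\qquad\diag(\nu_1,\dots,\nu_d,-\nu_{d+1}),
\]
where all $\nu_j>0$ and $\nu_{d+1}\neq\nu_j$ for $j\leq d$.
\end{df}

The $\nu_j$ are the eigenvalues of $\bG^{-1}\bD$.

\begin{thm}\label{criterion}
Assume (H1) and (H2). Fix $(B_*,q_*)$, and let $\bD(k)$ be the matrix \eqref{Ddef} for these parameters. Let $\mathcal D$ be the closure of $\{\bD(k)/|k|^2:k\notin\Lambda^*\}$.
\begin{enumerate}
\item[(a)] Suppose that $\gamma>0$ and every matrix in $\mathcal D$ is separated. Then the crystal is spectrally stable for all large $L$ and all $(B,q)$ near $(B_*,q_*)$.
\item[(b)] Suppose that $\gamma\neq0$ and, for some $k$, $\bG^{-1}\bD(k)$ has an eigenvalue outside $[0,\infty)$. Then the crystal is unstable for all large $L$ and all $(B,q)$ near $(B_*,q_*)$.
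\end{enumerate}
The neighborhoods do not depend on $L$.
\end{thm}

\begin{proof}
(a) Given $\bD\in\mathcal D$, choose $0<\nu'<\nu_{d+1}<\nu''$ so that $[\nu',\nu'']$ contains no other $\nu_j$. The three matrices $\bD$, $\bD-\nu'\bG$ and $\bD-\nu''\bG$ are invertible, and
\[
\ind\bD=1,\qquad\ind(\bD-\nu''\bG)=\ind(\bD-\nu'\bG)-1.
\]
These properties survive small Hermitian perturbations of the three matrices. As $\mathcal D$ is compact, finitely many pairs $(\nu',\nu'')$ and a single bound on the perturbation serve for all of $\mathcal D$.

The matrix $\bD(k)/|k|^2$ is continuous in $(B,q)$, uniformly in $k$. We may therefore use \eqref{scaled} at $z=0$, $\pm\sqrt{\nu'}$ and $\pm\sqrt{\nu''}$. By Theorem \ref{normalform}, the hypotheses of Lemma \ref{count} hold for every $k\notin\Lambda^*$. Proposition \ref{bloch} gives stability.

(b) The polynomial $\det(\bD(k)/|k|^2-z^2\bG)$ is not identically zero and has a non-real root. By \eqref{scaled} and Rouch\'e's theorem, $\det\bE_k$ has a non-real zero.
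\end{proof}

\begin{rem}
The $2(d+1)$ small eigenvalues are asymptotic to $\pm2(\varepsilon\nu/N)^{1/2}$, where $\nu$ runs over the nonzero eigenvalues of $\bG^{-1}\bD(k)$, when that matrix is invertible. The pair belonging to $\nu_{d+1}$ has negative energy. It uses up both negative directions of $\cL_k$, which is why no instability can occur elsewhere in the spectrum.
\end{rem}

The following test for separation is convenient.

\begin{lem}\label{definite}
Let $\gamma>0$, and let $\bD$ have $d$ positive eigenvalues and one negative eigenvalue. If $\bD-\nu_*\bG$ is definite for some $\nu_*>0$, then $\bD$ is separated.
\end{lem}

\begin{proof}
The definite form $\bD-\nu_*\bG$ and the form $\bG$ can be diagonalized together. This gives a basis as in the definition, with real $\nu_j$. Definiteness means that either $\nu_{d+1}<\nu_*<\nu_j$ for all $j\leq d$, or $\nu_j<\nu_*<\nu_{d+1}$ for all $j\leq d$. In both cases the signature of $\bD$ forces every $\nu_j$ to be positive.
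\end{proof}

\section{Stable and Unstable Crystals}

\subsection{The Hexagonal Crystal}

Let $d=2$, and let $\Lambda$ be generated by
\[
a_j=\big(\cos\tfrac{2\pi j}3,\ \sin\tfrac{2\pi j}3\big),\qquad j=1,2,3.
\]
Then $S=\{\pm a_j\}$ and $a_1+a_2+a_3=0$. Let $q_*$ be the twist with $q_*\cdot a_j\equiv2\pi/3$ for all $j$. The corresponding crystal is periodic under a sublattice of index three.

\begin{thm}\label{hex}
Assume (H1) and (H2), and let $\gamma_\pm$ be as in \eqref{thresholds}. For all large $L$ and all $(B,q)$ near $(0,q_*)$, the crystal is
\begin{enumerate}
\item[(a)] spectrally stable, if $0<\gamma<\gamma_-$ or $\gamma>\gamma_+$;
\item[(b)] unstable, if $\gamma_-<\gamma<\gamma_+$, or $\gamma<0$, or $\gamma=0$ and $\alpha=1$.
\end{enumerate}
\end{thm}

\begin{proof}
Take $(B,q)=(0,q_*)$ and put
\[
t_j=1-\cos k\cdot a_j,\qquad\tau=t_1+t_2+t_3,\qquad\zeta=\frac1\tau\sum_jt_ja_j,\qquad\rho=|\zeta|.
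\]
The number $\tau$ is comparable to $|k|^2$. Formula \eqref{Ddef} becomes
\[
\frac{\bD(k)}\tau=\widehat\bD(\zeta)=\begin{pmatrix}\frac12(1+Z)&\sqrt3\,\zeta\\\sqrt3\,\zeta^T&-1\end{pmatrix},\qquad
Z=\begin{pmatrix}\zeta_1&-\zeta_2\\-\zeta_2&-\zeta_1\end{pmatrix}.
\]
The eigenvalues of $Z$ are $\pm\rho$.

The numbers $\sqrt{t_j}=\sqrt2\,|\sin(k\cdot a_j/2)|$ satisfy the triangle inequalities, because $\sum k\cdot a_j=0$. By Heron's formula, $\sum t_j^2\leq2\sum_{j<l}t_jt_l$. Since $\rho^2\tau^2=\sum t_j^2-\sum_{j<l}t_jt_l$, this says that $\rho\leq\frac12$. Thus every element of $\mathcal D$ is a positive multiple of some $\widehat\bD(\zeta)$ with $\rho\leq\frac12$. The upper block of $\widehat\bD$ is positive definite and its corner is negative. So $\widehat\bD$ has two positive eigenvalues and one negative eigenvalue.

For $\gamma>0$, write $\nu=s+\frac12$ and $s_0=\frac1\gamma-\frac12$. Then
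\begin{equation}\label{pencil}
\widehat\bD-\nu\bG=\begin{pmatrix}\frac12Z-s&\sqrt3\,\zeta\\\sqrt3\,\zeta^T&\gamma(s-s_0)\end{pmatrix}.
\end{equation}
Solving two quadratics in $\sqrt\gamma$ shows that
\begin{equation}\label{key}
\sqrt\gamma\,\big(|s_0|-\tfrac14\big)>\sqrt3\quad\Longleftrightarrow\quad\gamma<\gamma_-\ \text{ or }\ \gamma>\gamma_+,
\end{equation}
with equality only at $\gamma_\pm$.

(a) Put $m=\frac12(|s_0|-\frac\rho2)>0$ and $s=\sgn(s_0)(\frac\rho2+m)$. If $s_0>0$, the upper block of \eqref{pencil} is at most $-m$ and the corner is $-\gamma m$. If $s_0<0$, the upper block is at least $m$ and the corner is $\gamma m$. By \eqref{key},
\[
\gamma m^2>\tfrac34\geq3\rho^2,
\]
so \eqref{pencil} is definite in both cases. Also $\nu>0$, since $s$ lies between $0$ and $s_0>-\frac12$. Lemma \ref{definite} and Theorem \ref{criterion}(a) give stability.

(b) Let $\gamma_-<\gamma<\gamma_+$, and take $k\cdot a_1=k\cdot a_2=\beta\in(0,\pi]$. Then $\zeta=(x,0)$, where
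\[
x=\frac{1+2\cos\beta}{4+2\cos\beta}
\]
ranges over $[-\frac12,\frac12)$. The determinant of \eqref{pencil} is
\[
\big(s+\tfrac x2\big)\Big(\gamma(s-s_0)\big(s-\tfrac x2\big)+3x^2\Big).
\]
It has non-real roots when $\gamma(s_0-\frac x2)^2<12x^2$. Choose $x$ close to $\frac12$ if $s_0\geq0$, and $x=-\frac12$ otherwise. It is then enough that $\gamma(|s_0|-\frac14)^2<3$. For $|s_0|\geq\frac14$ this follows from \eqref{key}. For $|s_0|<\frac14$ it holds because $\gamma<4$. So Theorem \ref{criterion}(b) applies.

If $\gamma<0$, then $\det(\bG^{-1}\widehat\bD)<0$. There is a negative eigenvalue, and Theorem \ref{criterion}(b) applies again.

Finally let $\gamma=0$ and $\alpha=1$, so that $\delta\lesssim\varepsilon$. Fix $k\notin\Lambda^*$ and put $\omega=\varepsilon^{1/4}z$ with $z$ bounded. By Theorem \ref{normalform}, the upper block of $\bE_k$ is $-\frac N4\varepsilon^{1/2}z^2+O(\varepsilon)$, and the off-diagonal blocks are $O(\varepsilon)$. The corner is $\varepsilon(\bD(k)_{33}-\mu z^4+o(1))$. Therefore
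\[
\varepsilon^{-2}\det\bE_k(\omega)=\big(\tfrac N4z^2\big)^2\big(\bD(k)_{33}-\mu z^4\big)+o(1).
\]
Near $(0,q_*)$ the entry $\bD(k)_{33}$ is close to $-\tau<0$. The leading term has non-real zeros, and Rouch\'e's theorem completes the proof.
\end{proof}

\begin{corr}\label{power}
Consider $iu_t+\Delta u+|u|^{p-1}u=0$ on $\R^2$, with $p>1$, and let
\[
p_-=\frac{63-16\sqrt3}{33}\approx1.069,\qquad p_+=\frac{103+24\sqrt2}{49}\approx2.795.
\]
Let $p\neq p_\pm$, and let $L$ be large, depending on $p$. The hexagonal crystal with twist $q_*$ is spectrally stable if and only if $p<p_-$ or $p_+<p<3$.
\end{corr}

\begin{proof}
Here $p=1+4/(\gamma+2)$. The case $p=3$ has $\gamma=0$ and $\alpha=1$.
\end{proof}

\begin{corr}\label{kerr}
Let $d=2$, and let $g$ be smooth on $[0,\infty)$ with $g(s)=s-\kappa s^2+O(s^3)$ and $\kappa>0$. For every sufficiently small $\Omega>0$, equation \eqref{nls} has spectrally stable doubly periodic standing waves of frequency $\Omega$ and amplitude comparable to $\sqrt\Omega$. This covers the saturable law $g=s/(1+s)$ and the cubic--quintic law $g=s-s^2$.
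\end{corr}

\begin{proof}
The substitution $u=\sqrt\Omega\,\tilde u(\Omega t,\sqrt\Omega x)$ preserves mass. It replaces $g$ by
\[
g(\Omega s)/\Omega=s-\kappa\Omega s^2+O(\Omega^2).
\]
The implicit function theorem in $H^2_{\rm rad}$ continues the cubic ground state $Q_0$ to a $C^1$ family $Q_\Omega$. Continuity of the eigenvalues of $\cL_\pm$ gives (H2) for small $\Omega$. In particular $Q_\Omega$ is the ground state of $\cL_-$, hence positive.

At $\Omega=0$ we have $\cL_+\partial_\Omega Q_\Omega=-\kappa Q_0^5$ and $\cL_+(Q_0+x\cdot\nabla Q_0)=-2Q_0$. So $N(\Omega)=\|Q_\Omega\|^2$ satisfies
\[
N'(0)=\kappa\ip{Q_0+x\cdot\nabla Q_0}{Q_0^5}=\frac{2\kappa}3\int Q_0^6>0.
\]
Thus $\gamma=2\Omega N'/N$ lies in $(0,\gamma_-)$ for small $\Omega$.
\end{proof}

\subsection{Other Planar Crystals}

\begin{thm}\label{other}
Assume (H1) and (H2), with $d=2$ and $\gamma>0$. If $\Lambda$ is not hexagonal, then for large $L$ the crystal is unstable for all $|B|\leq1$ and all $q$. If $\Lambda$ is hexagonal, the same is true for the real twists, those with $\theta_n\in\pi\Z$ for all $n$.
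\end{thm}

\begin{proof}
By compactness it suffices to work near a fixed $(B,q)$.

Suppose $\Lambda$ is not hexagonal. Then it has a basis $a,b$ with $a\in S\subset\{\pm a,\pm b\}$. Choose $k$ with $k\cdot a=\pi$ and $k\cdot b=0$, so that only $\pm a$ contribute to $\bH(k)$. Put $w=4e^{-a\cdot Ba}$ and $\theta=\theta_a$. On the direction of $a$ together with the phase, $\bD(k)$ is the block
\[
\bD'=w\begin{pmatrix}-\cos\theta&\sin\theta\\\sin\theta&\cos\theta\end{pmatrix}.
\]
The corresponding block of $\bG^{-1}\bD(k)$ has determinant $w^2/\gamma>0$ and trace $-w(1+1/\gamma)\cos\theta$. If $\cos\theta\geq0$, it has an eigenvalue outside $[0,\infty)$, and Theorem \ref{criterion}(b) applies.

If $\cos\theta<0$, use coordinates parallel and perpendicular to $x_a$. As $W$ is radial, $\bH(k)$ splits exactly into the block $\varepsilon(\bD'+o(1))$ and the transverse entry
\[
-4\cos\theta\,\frac{W'(|x_a|)}{|x_a|}=\frac\varepsilon L\big(w\cos\theta+o(1)\big).
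\]
Put $\omega=2(\varepsilon/NL)^{1/2}z$ with $z$ bounded. The errors in Theorem \ref{normalform}(iii) are then $O(\varepsilon e^{-cL})$ for some $c>0$. Hence
\[
L\varepsilon^{-3}\det\bE_k(\omega)=-w^2\big(w\cos\theta-z^2\big)+o(1).
\]
The leading term has non-real zeros, so the crystal is unstable.

Now let $\Lambda$ be hexagonal and the twist real. The three angles $\theta_{a_j}$ add up to zero, so one of them is $0$ modulo $2\pi$, say $\theta_{a_1}$. Take $k\cdot a_1=\pi$ and $k\cdot a_3=0$. Then $\bD(k)$ is block diagonal, and its upper block is negative on vectors perpendicular to $a_2$. So $\bG^{-1}\bD(k)$ has a negative eigenvalue.
\end{proof}

\subsection{Crystals in Higher Dimensions}

Call $\Lambda$ \emph{rigid} if there is $c>0$ such that
\[
\sum_{a\in S}(1-\cos k\cdot a)(a\cdot X)^2\geq c|k|^2|X|^2\qquad\text{for all }k\text{ and all }X\in\R^d.
\]

\begin{prop}\label{rigid}
Assume (H1) and (H2). Suppose that $\Lambda$ is rigid and $\cos\theta_a<0$ for all $a\in S$. If $\gamma>0$ is sufficiently small or sufficiently large, depending only on $\Lambda$ and $q$, then the crystal with $B=0$ is spectrally stable for large $L$.
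\end{prop}

\begin{proof}
Every $\bD\in\mathcal D$ has the form
\[
\bD=\begin{pmatrix}\mathbf A&v\\v^T&-\tr\mathbf A\end{pmatrix},
\]
where $\mathbf A\geq c_1>0$ and all entries are bounded. So $\bD$ has the signature required in Lemma \ref{definite}. For large $\gamma$, the matrix $\bD-\frac{c_1}2\bG$ is positive definite. For small $\gamma$, the matrix $\bD-\gamma^{-1/2}\bG$ is negative definite.
\end{proof}

\begin{corr}
The equation $iu_t+\Delta u+|u|^{p-1}u=0$ on $\R^4$ has spectrally stable, fully periodic standing waves whenever $p\in(1,2)$ is close to $1$ or close to $2$.
\end{corr}

\begin{proof}
We use the following observation. Take a nonzero $3\times3$ array, with entries in an abelian group, whose rows and columns sum to zero. Its support is a subgraph of $K_{3,3}$ with no vertex of degree one, so it contains a cycle. Any two cycles of $K_{3,3}$ share a vertex, and hence an edge, since all degrees equal three. So any two such arrays have overlapping supports.

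Let $2\Lambda$ be the lattice of integer $3\times3$ matrices with zero row and column sums. Put $u_1=(1,-1,0)$, $u_2=(0,1,-1)$ and $u_3=(-1,0,1)$. A cycle has at least four edges, so $S$ consists of the vectors $\pm a_{jl}$, where $a_{jl}=\frac12u_j\otimes u_l$. Those with $j,l\leq2$ form a basis, and $\sum_ja_{jl}=\sum_la_{jl}=0$. Hence there is a twist with $q\cdot a_{jl}\equiv2\pi/3$ for all $j,l$.

For $k\notin\Lambda^*$ and $X\neq0$, apply the observation to the arrays $(k\cdot a_{jl}\bmod2\pi)$ and $(X\cdot a_{jl})$. It shows that the sum in the definition of rigidity is positive. Applied to two real arrays, it gives $\sum_a(e\cdot a)^2(a\cdot X)^2>0$ for every unit vector $e$, which covers the limit $k\to0$. By compactness $\Lambda$ is rigid. Since $\gamma=\frac4{p-1}-4$, Proposition \ref{rigid} applies.
\end{proof}

\section{Concluding Remarks}

\subsection{Discussion}

The results have a mechanical reading. A bond resists stretching only if it is repulsive, that is, if $\cos\theta_a<0$. A lattice of repulsive bonds is under compression, and in the plane it buckles unless it is triangulated. This is the instability of the square checkerboard in Theorem \ref{other}. Its growth rate is of order $(\varepsilon/L)^{1/2}$, which is consistent with the long lifetimes seen numerically in \cite{KVT}.

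All three bonds of a triangle can be repulsive only if the phases are complex, and complex phases couple the phase mode to the sound waves. The phase mode has negative energy, so it must be faster than both sound waves or slower than both. At $\gamma_-$ it meets the longitudinal wave, and at $\gamma_+$ it meets the transverse wave.

\subsection{Open Problems}

We have not decided the threshold cases $p=p_\pm$, and the spacing required in our theorems is not explicit. We do not know whether every $p\in[p_-,p_+]$ admits some other stable periodic wave, for instance a denser crystal.

We have no stable example in dimension three. The face centered cubic lattice contains four mutually adjacent sites, and four phases cannot differ pairwise by more than $\pi/2$. So Proposition \ref{rigid} does not apply to it.

Nonlinear stability is also open. Because the phase mode has negative energy, it cannot follow from the usual energy argument.

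\section{Appendices}

We begin with some geometry. The cell $V$ contains the ball of radius $(L-1)/2$ and lies in a ball of radius $CL$. Also $|x_n|\geq(L-1)|n|$. For $x\in V$ we have $|x-x_n|\geq|x|$, and hence $|x-x_n|\geq|x_n|/2$. It follows that
\begin{equation}\label{geom}
\beta|x|+|x-x_n|\geq\tfrac12(1+\beta)|x_n|\qquad(x\in V,\ 0\leq\beta\leq1).
\end{equation}
Let $\Sigma(x)=\sum_{n\neq0}e^{-|x-x_n|}$. Then on $V$,
\begin{equation}\label{tails}
|U_0-Q|\leq C\Sigma,\qquad\Sigma\lesssim\min\big(e^{-|x|},e^{-L/2}\big),\qquad e^{-\alpha|x|}\Sigma\lesssim\delta.
\end{equation}

\subsection{Proof of Lemma \ref{gap}}\label{appgap}

We use only that $T_nU=U$ and $\sup_V|U-Q|=o(1)$. These properties hold for $U_0$ by \eqref{tails}, so this proof does not depend on Proposition \ref{existence}.

The essential spectrum of $\cL_Q$ is $[1,\infty)$. Hence there are $c\in(0,1)$ and $C$ such that
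\[
\ip{\cL_Qf}{f}\geq c\|f\|^2-C\sum_\psi|\ip f\psi|^2,
\]
where $\psi$ runs over $\psi_-,\psi_1,\dots,\psi_{d+1}$.

Choose periodic cutoffs with $\chi_1^2+\chi_2^2=1$ and $|\nabla\chi_j|=O(1/L)$. On $V$ we require that $\chi_1=1$ for $|x|\leq L/8$ and $\chi_1=0$ for $|x|\geq L/4$. For $v\in\cH_k\cap H^1_{\rm loc}$ the IMS localization formula gives
\[
\ip{\cL v}{v}=\ip{\cL\chi_1v}{\chi_1v}+\ip{\cL\chi_2v}{\chi_2v}+O(L^{-2})\|v\|^2.
\]
On $V$ we have $F'(U)=F'(Q)+o(1)$, and on the support of $\chi_2$ we have $F'(U)=o(1)$. Moreover $\|\chi_1\psi-\cP_k\psi\|_{L^2(V)}=o(1)$. Therefore
\[
\ip{\cL v}{v}\geq(c-o(1))\|v\|^2-2C\sum_\psi|\ip v{\cP_k\psi}|^2.
\]
If $v\in Y$ is orthogonal to $\cP_k\psi_-$, the right side is at least $\frac c2\|v\|^2$. So the second eigenvalue of $A$ is at least $c/2$.

Let $\lambda_-<0$ be the eigenvalue of $\psi_-$. Then
\[
(\cL-\lambda_-)\cP_k\psi_-=\sum_ne^{ik\cdot n}\big(F'(T_nQ)-F'(U)\big)T_n\psi_-.
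\]
In $L^2(V)$ the term $n=0$ is $o(1)$, and the remaining sum is $\Ot(e^{-L/2})$. By \eqref{P3}, $\Pi\cP_k\psi_-$ differs from $\cP_k\psi_-$ by a combination of the $\phi_j$ with coefficients $o(1)$. Its Rayleigh quotient is therefore $\lambda_-+o(1)$. So the first eigenvalue of $A$ is at most $\lambda_-/2$, which proves the lemma. \qed

The same computation shows that $\|\cL\cP_k\psi_j\|=o(1)$. Thus $\phi_j=\cP_k\psi_j$ is an admissible choice.

\subsection{Proof of Proposition \ref{existence}}\label{appexist}

Let $\cL^0=-\Delta+1-F'(U_0)$. Let $X$ be the space of continuous $\R^2$-valued functions fixed by $\cR$ and by all $T_n$, with the uniform norm.

Apply Lemma \ref{gap} with $k=0$ and $\phi_j=\cP_0\psi_j$. Since $\cR\phi_j=-\phi_j$, the $\cR$-invariant subspace of $\cH_0$ lies in $Y$. Both $\cL^0$ and $\Pi$ commute with $\cR$. Hence $\cL^0$ agrees with $A$ on this subspace and has a uniformly bounded inverse there. For $h\in X$ we have $\|h\|_{L^2(V)}\lesssim\|h\|_\infty$. Interior elliptic estimates on unit balls then give
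\[
\|(\cL^0)^{-1}h\|_{C^1}\lesssim\|h\|_\infty.
\]

Equation \eqref{profile} for $U=U_0+r$ reads
\[
\cL^0r=\Big(F(U_0)-\sum_nF(T_nQ)\Big)+\Big(F(U_0+r)-F(U_0)-F'(U_0)r\Big).
\]
On $V$, the first bracket is bounded by
\[
C(Q+\Sigma)^\alpha\Sigma+C\sum_{n\neq0}e^{-(1+\alpha)|x-x_n|}\lesssim e^{-\alpha|x|}\Sigma\lesssim\delta.
\]
The second bracket vanishes at $r=0$. By \eqref{Fest}, on the ball $\|r\|_\infty\leq e^{-L/4}$ it has Lipschitz constant $O(e^{-\alpha L/4})$. Both brackets lie in $X$.

For large $L$, applying $(\cL^0)^{-1}$ therefore gives a contraction of this ball with constant at most $\frac12$. Its fixed point satisfies $\|r\|_{C^1}\lesssim\delta$. Since $F\in C^{1,\alpha}_{\rm loc}$, Schauder estimates give $U\in C^3$. \qed

\subsection{Proof of Lemma \ref{overlap}}\label{appoverlap}

By \eqref{tails}, \eqref{Fest} and Proposition \ref{existence}, on $V$ we have
\begin{equation}\label{Ubounds}
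\begin{gathered}
|U-Q|\lesssim\Sigma+\delta,\qquad|F'(U)-F'(Q)|\lesssim e^{-\alpha L/2},\\
|F'(U)|\lesssim e^{-\alpha|x|}+e^{-\alpha L/2}.
\end{gathered}
\end{equation}

(a) First let $m=0$. On $V$ we have $|f|\lesssim Q$. The second inequality in \eqref{Fest} gives
\[
|(F'(U)-F'(Q))f|\lesssim Q^\alpha(\Sigma+\delta)\lesssim\delta.
\]
For $m\neq0$, translate the cell $V+x_m$ to $V$ and put $n=-m$. We must bound $(F'(U)-F'(T_nQ))T_nf$ on $V$. There $|F'(T_nQ)|\leq Ce^{-\alpha|x|}$. By \eqref{Ubounds} and \eqref{geom}, the quantity is
\[
\lesssim|n|^C\big(e^{-\alpha|x|}+e^{-\alpha L/2}\big)e^{-|x-x_n|}\lesssim|n|^Ce^{-\alpha L/2}e^{-|x_n|/2}\lesssim\delta e^{-|n|}.
\]

(b) We estimate the integrand cell by cell. Each cell has volume $O(L^d)$.

On $V$ and on $V+x_n$, \eqref{Ubounds} gives $|M_n|\lesssim e^{-\alpha L/2}$, while $|x|+|x-x_n|\geq|x_n|$. After summation over $n\neq0$, these two cells contribute $\Ot(e^{-(1+\alpha/2)L})$.

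On $V+x_m$ with $m\neq0,n$, we have $|M_n|\lesssim e^{-\alpha|x-x_m|}+e^{-\alpha L/2}$. Apply \eqref{geom}, centered at $x_m$, to each of the sites $0$ and $x_n$. Using it with $\beta=\alpha/2$ for the first term and $\beta=0$ for the second gives
\[
|M_n|\,e^{-|x|-|x-x_n|}\lesssim e^{-\alpha L/2}\,e^{-|x_m|/2}\,e^{-|x_n-x_m|/2}.
\]
Since $1+|n|\leq(1+|m|)(1+|n-m|)$, the weighted sum over $m\neq0$ and $n-m\neq0$ is again $\Ot(e^{-(1+\alpha/2)L})$. \qed

\end{document}
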